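# Exponential laws for the network of a chaotic convection pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skeletonized images of spiral defect chaos suggest that the edges of the resulting network have exponentially distributed lengths. We prove exponential upper and lower bounds on this distribution for the three-dimensional Boussinesq equations with thermal noise and a cutoff in the coupling terms. The bounds hold at every Rayleigh and Prandtl number, uniformly in time and in the aspect ratio. We show further that every long route through the network meets defects at a positive rate, and that the longest edge grows logarithmically with the area of the cell. The distribution of defect lifetimes is shown to approach a pure exponential.

---

A disordered stripe pattern can be summarized by recording where its stripes branch and how far they run between branchings. Krishan [1] carried out this reduction for spiral defect chaos [2] in Rayleigh–Bénard convection. He thresholded images at their median, thinned each colour to a graph, and identified defects with the vertices. The logarithms of the measured distributions of edge lengths and defect lifetimes were fitted by cubic polynomials with dominant linear terms, and an exponential law for the edges was suggested.

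A fit in one cell does not determine a tail or its dependence on the size of the cell. The usual derivation of an exponential law also assumes independence, which is unavailable when the pressure couples distant rolls. In this paper we derive both laws from equations of motion, with no assumption on the decay of correlations. The idea is that a long edge can be cut in very many ways, while each cut pattern almost determines the original. Long edges must therefore be rare.

Consider a cylindrical cell of unit depth and arbitrary radius, with rigid, perfectly conducting walls. Let $X=(v,\theta)$ denote the velocity and the deviation from the conducting temperature profile. Let $H$ be the $L^2$ space of such pairs with $v$ solenoidal. Let $A$ act as $\mathrm{Pr}$ times the Stokes operator on $v$ and as the Dirichlet operator $-\Delta$ on $\theta$. Then $A\ge\pi^2\min(1,\mathrm{Pr})$ in every cell. With Landau–Lifshitz noise [3], whose effect on convection has been measured [4], the equations are

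$$dX=[-AX+f(X)]\,dt+\sigma A^{1/2}dW,\qquad f=\big(\Pi[\mathrm{Pr}\,\mathrm{Ra}\,\theta e_3-v\cdot\nabla v],\ v_3-v\cdot\nabla\theta\big).\tag{1}$$

Here $\Pi$ is the solenoidal projection, $W$ is a cylindrical Wiener process on $H$, and $\sigma>0$. Unequal noise strengths for $v$ and $\theta$ can be absorbed by rescaling $v$. The initial state is any element of $H$ with $|\theta|\le1$.

The roughness of the noise requires a cutoff. We evaluate $f$ on the smoothed field $e^{-\eta A}X$, clipping each component of that field and of its gradient to $[-M,M]$. Any $\eta>0$ and $M<\infty$ are allowed. Since $\|\nabla e^{-\eta A}Y\|\le C\eta^{-1/2}\|Y\|$,

$$|f_\theta|\le M+3M^2\ \text{ pointwise},\qquad \|f(X+Y)-f(X)\|\le C\|Y\|,\tag{2}$$

with $C$ independent of the radius. In each fixed cell $\|f\|$ is bounded. On the space with norm $\|A^{-2}X\|$ the noise is of trace class and $f$ is Lipschitz. Hence (1) has a unique solution, which is a Markov process [5].

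The camera has a square grid of pixels with a corner on the axis. Let $\Lambda\subset\mathbb Z^2$ index the $N$ pixels inside the cell. Let $\varphi_x$, $x\in\Lambda$, be translates of a smooth averaging weight, each compactly supported in the column of fluid under pixel $x$. Frame $k\ge1$ is

$$I_k=F\big(\langle\theta(k\tau),\varphi_x\rangle\big)_{x\in\Lambda}.$$

The linear filter $F$ is bounded on $\ell^\infty$, and $F$ and $F^{-1}$ are bounded on $\ell^2$, uniformly in the cell. The identity and a Gaussian blur are examples. We call $I=(I_k)$ the *movie*. The bright set $B$ of a frame consists of its $N/2$ highest pixels, with ties broken in a fixed order. We treat the bright network. The proofs for the dark one follow on replacing $I$ by $-I$.

Each pixel is adjacent to its eight neighbours, and $d_B$ denotes the length of a shortest path within $B$. Other distances between pixels are in the maximum norm. We allow any rule that assigns to $B$ a subgraph $G$, its *skeleton*, such that for a fixed integer $r\ge1$

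$$d_B(p,G)\le r\quad(p\in B),\qquad d_G(p,q)\le r\,d_B(p,q)\quad(p,q\in G).\tag{3}$$

This includes thinning and pruning performed on the four parity sublattices in turn [6], with any fixed cap $s$ on the number of steps. Such a step removes pairwise non-adjacent pixels, each with a nonempty connected set of surviving neighbours. A path through a removed pixel can be diverted in at most seven steps instead of two, so (3) holds with $r=4^s$. Discarding diagonal links that are bypassed by two axial links at most doubles $r$.

A *defect* is a pixel of degree at least three in $G$. An *edge* is a maximal path, possibly closed, whose interior pixels have degree two. Its length is its number of steps. Two defects in consecutive frames are *linked* if each is the unique nearest defect to the other and their distance is at most a fixed integer $\rho\ge1$. Successive links form a *track*.

Throughout, $c$ and $C$ are positive constants that may change between occurrences. They depend on the fixed parameters above, but not on the radius, time, position or initial state. We assume $N\ge C$.

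Our method has two main limitations. It needs both the noise and the cutoff. Some such restriction is unavoidable, since without noise a steady pattern keeps its defects for ever. Also, the decay rate that the proofs guarantee is exponentially small in $\sigma^{-2}$. They establish the form of the tails and do not predict the slopes measured in [1].

We begin with two properties of the movie. For a finite set $S$ of pixels, possibly in different frames, let $Q(S)$ be the sum of $I^2$ over $S$. The second property is a shift Harnack inequality, proved by the coupling method of Wang [7].

**Lemma 1.** *For every finite $S$, every finitely supported deterministic array $h$, and every event $E$ depending on finitely many frames,*

$$\mathbb E\,e^{cQ(S)}\le e^{C|S|},\qquad \mathbb P(I\in E)\le e^{C|h|^2}\,\mathbb P(I\in E+h)^{9/10},\tag{4}$$

*where $|h|$ is the $\ell^2$ norm.*

*Proof.* Write $\theta=Y+Z$, where $Z$ is the stochastic convolution and $Y$ solves the heat equation with source $f_\theta$ and initial value $\theta(0)$. The maximum principle gives $|Y|\le1+(M+3M^2)x_3(1-x_3)/2$.

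The process $Z$ is centred Gaussian. Its covariance between times $t$ and $t'$ has operator norm at most $\frac12\sigma^2e^{-\pi^2|t-t'|}$. Thus $I$ is a uniformly bounded array plus a Gaussian array $g$ whose covariance on $\ell^2$ has norm at most some $C_0$. Diagonalizing gives $\mathbb E\exp(\sum_Sg^2/4C_0)\le2^{|S|/2}$, which proves the first bound.

For the second, let $\Psi(t)$ have zero velocity, vanish at $t=0$, and interpolate linearly between the temperature fields

$$\Psi(k\tau)=\sum_x(F^{-1}h_k)_x\,\varphi_x/\|\varphi_x\|^2 .$$

The movie of $X+\Psi$ is $I+h$. Moreover $X+\Psi$ solves (1) with $dW$ replaced by $dW+u\,dt$, where

$$u=\sigma^{-1}A^{-1/2}\big[\dot\Psi+A\Psi+f(X)-f(X+\Psi)\big].$$

By (2) and the disjoint supports of the $\varphi_x$, we have $\int\|u\|^2dt\le\Gamma:=C|h|^2$ surely.

Put $\mathcal D=\exp(-\int u\,dW-\frac12\int\|u\|^2dt)$. By Girsanov's theorem, $X+\Psi$ has under $\mathcal D\,d\mathbb P$ the law of $X$. Hölder's inequality gives

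$$\mathbb P(I+h\in E+h)\le(\mathbb E\,\mathcal D^{-9})^{1/10}\,\mathbb P(I\in E+h)^{9/10},$$

and $\mathbb E\,\mathcal D^{-9}\le e^{45\Gamma}$. ∎

By the first bound, $\mathbb E\,Q(S)^j\le C|S|^j$ for $j=1,2$. We can also fix $b\ge1$ such that

$$\mathbb P\big(Q(S)>b^2|S|\big)\le(2\rho+1)^{-3|S|}\le27^{-|S|}.\tag{5}$$

Call a frame *quiet* if its total $Q$ is at most $b^2N$. In a quiet frame at most $N/4$ pixels have $|I|>2b$. Pixels above $2b$ are then bright, and pixels below $-2b$ are dark.

The second bound in (4) turns counting into estimates of probability.

**Lemma 2.** *Let $(E_s,h_s)$ be at most $L$ pairs of events and shifts, indexed by labels $s$, with $|h_s|^2\le\Gamma$. Suppose that every movie in $E$ lies in at least $U$ of the $E_s$. Suppose also that all the sets $E_s+h_s$ lie in an event $E'$, and that no movie lies in more than $V$ of them. Then*

$$\mathbb P(E)\le e^{C\Gamma}\,U^{-1}L^{1/10}\,[V\,\mathbb P(E')]^{9/10}.\tag{6}$$

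*Proof.* By (4),

$$U\,\mathbb P(E)\le\sum_s\mathbb P(E_s)\le e^{C\Gamma}\sum_s\mathbb P(E_s+h_s)^{9/10}.$$

Apply Hölder's inequality and $\sum_s\mathbb P(E_s+h_s)\le V\,\mathbb P(E')$. ∎

In each application we assign labels to the movies in $E$, and $E_s$ is the set of movies that receive label $s$. Unless specified, $E'$ is the whole space. Our shifts have integer entries. Since $\sum_{j\in\mathbb Z}e^{-j^2}<2$,

$$\#\{h\in\mathbb Z^S:\ |h|^2\le\Gamma\}\le2^{|S|}e^{\Gamma}.\tag{7}$$

**Lemma 3.** *If $S$ has at most $N/5$ pixels in each frame, every prescribed colouring of $S$ has probability at least $e^{-C|S|}$.*

*Proof.* Enlarge $S$ to $S^*$ by adding all frames that meet $S$ and are not quiet. By Cauchy–Schwarz and (5), each frame meeting $S$ adds at most $CN\,27^{-N/2}\le C$ to $\mathbb E\,Q(S^*)$. Also $|S^*|\le|S|+Q(S^*)$. Hence the event $E=\{|S^*|+Q(S^*)\le C|S|\}$ has probability at least $1/2$ for suitable $C$.

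On $E$, choose an integer shift on $S^*$ that moves the values on $S$ above $2b$ or below $-2b$, as prescribed, and the other values on $S^*$ into $[-1,1]$. This can be done with $|h|^2\le C|S|$. Each shifted frame meeting $S$ has fewer than $N/2$ values outside $[-2b,2b]$, so it displays the required colours.

The label is $(S^*,h)$. By (7), $L\le e^{C|S|}$. Apply (6) with $U=1$, $V=L$, and $E'$ the event that the colouring occurs. ∎

We now turn to lifetimes. Call a pixel $x$ *interior* if the box of radius $r+\rho+2$ about it lies in $\Lambda$. For interior $x$ and $k\ge2$, let $P_n$ be the probability that frame $k$ has a defect at $x$ which has no predecessor and is tracked through at least $n$ further frames.

**Theorem 1.** *For all $n\ge0$, we have $e^{-C(n+1)}\le P_n\le Ce^{-cn}$. Moreover, in each cell,*

$$P_n=a\,e^{-\gamma n}\big[1+O(e^{-\delta n})\big]\tag{8}$$

*for some $a,\delta>0$. The rate $\gamma$ does not depend on $x$, $k$ or the initial state, and $c\le\gamma\le C$ at every aspect ratio.*

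*Proof.* Consider a bright Y consisting of $x$ and three diagonal arms of $r+1$ pixels, with the rest of the box of radius $r+2$ dark. This component is a tree. By (3), its skeleton is connected and meets each arm, so its only defect is $x$.

Prescribe a dark box of radius $\rho$ about $x$ in frame $k-1$, and the Y in frames $k,\dots,k+n$. Defects at the same pixel are always linked, so Lemma 3 gives the lower bound.

For the upper bound, let $x_0=x,\dots,x_n$ be the track. Let $S_t$ consist of the pixels of frame $k+t$ within distance $\rho$ of $x_{t-1}$, and put

$$w_t=Q(S_t)+Q(\text{frame }k+t)/N .$$

There are at most $(2\rho+1)^{2n}$ possible tracks. By (5), $\sum_tw_t\le Cn$ outside an event of probability $2\cdot3^{-n}$. Let $E$ be the event that the track exists and this inequality holds.

Take a large even integer $K$. Until it is chosen, all constants are independent of $K$. Define $m$ windows of indices by

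$$m=\Big\lfloor\frac{n-1}{2K}\Big\rfloor-1,\qquad 2iK\le t<(2i+1)K\quad(1\le i\le m).\tag{9}$$

We may assume $m\ge1$, so that $n\le7Km$. In window $i$, choose $t_i$ among the $K/2$ indices with smallest $w_t$. Each such value is at most $2/K$ times the sum over its window. All $U=(K/2)^m$ choices therefore satisfy

$$\sum_iw_{t_i}\le Cm.\tag{10}$$

Lower every pixel of $S_{t_i}$ by $\lceil3\sqrt{w_{t_i}}\rceil+1$. This shift has $|h|^2\le Cm$. The lowered values are below $-2\sqrt{w_{t_i}}$, as are at most $N/4$ other values in that frame. Thus $S_{t_i}$ becomes dark. The label consists of $h$ and the triples $(t_i,x_{t_i-1},x_{t_i+1})$, so $L\le(CK^3)^m$ by (7).

In the shifted movie, the track from $x$ stops exactly at time $t_1-1$. This reveals $t_1$ and $x_{t_1-1}$, leaving at most $(4\rho+1)^2$ possibilities for $x_{t_1+1}$. The track restarted there reveals $t_2$ and $x_{t_2-1}$, and so on. With (7), this gives $V\le C^m$.

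Equation (6) now yields $\mathbb P(E)\le(CK^{-7/10})^m$. Choosing $K$ large proves the upper bound.

To prove (8), fix the cell. Let $\mu$ be the invariant Gaussian measure of (1) with $f=0$. Put $\omega_j=e^{-\lambda_j\tau}$, where $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of $A$. Then $\sum\omega_j^2<\infty$.

The linear transition kernel over one frame has a density $\kappa_0$ relative to $\mu$. It is a product of Mehler kernels and is positive almost everywhere. Gaussian integration gives

$$\iint\kappa_0^{\,q}\,d\mu\,d\mu=\prod_j(1-\omega_j^2)^{-(q-1)/2}\big(1-(q-1)^2\omega_j^2\big)^{-1/2}.$$

This is finite for $2<q<1+1/\omega_1$.

Since $\|f\|$ is bounded, the nonlinear process has a positive Girsanov density $\mathcal D$ relative to the linear one, with all moments finite. Its transition density is $\kappa=\kappa_0\,\mathbb E_0[\mathcal D\mid X(0),X(\tau)]>0$, where $\mathbb E_0$ refers to the stationary linear process. By Jensen's and Hölder's inequalities,

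$$\iint\kappa^2\,d\mu\,d\mu\le\mathbb E_0[\kappa_0\mathcal D^2]<\infty.\tag{11}$$

For our initial state $X(0)\in H$, Mehler's formula gives $\kappa_0(X(0),\cdot)\le e^{\|X(0)\|^2/\sigma^2}\prod_j(1-\omega_j^2)^{-1/2}$. The same argument shows that $X(\tau)$ has a density in $L^2(\mu)$. By (11), so does every $X(k\tau)$.

Consider the finitely many pairs $\alpha=(B,y)$, where $B$ is a bright set of positive $\mu$-probability and $y$ is one of its defects. Linking defines a symmetric, reflexive relation $\alpha\sim\alpha'$. Pairs with the same $y$ are linked. So are Y patterns centred at adjacent interior pixels, and these have positive $\mu$-probability by Lemma 3. Hence all pairs with interior $y$ lie in one connected class.

On the disjoint union of the sets $\{X:B(X)=B_\alpha\}$ over this class, define

$$(Tg)(X,\alpha)=\sum_{\alpha'\sim\alpha}\int_{B(X')=B_{\alpha'}}\kappa(X,X')\,g(X',\alpha')\,\mu(dX').$$

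By (11), $T$ is compact on $L^2$. By connectedness and reflexivity, some power $T^j$ has an almost everywhere positive kernel.

For such an operator, Jentzsch's theorem [8] states that the spectral radius is a positive, algebraically simple eigenvalue with strictly positive left and right eigenfunctions, and that the remaining spectrum has smaller modulus. These conclusions pass to $T$, which is positive and commutes with $T^j$. Write its leading eigenvalue as $e^{-\gamma}$.

The Markov property gives $P_n=\langle\nu,T^n1\rangle$, where $\nu\in L^2$ is the density of $X(k\tau)$ on the event of a birth at $x$. It is nonnegative and, by the lower bound, nonzero. This proves (8), and the two uniform bounds give $c\le\gamma\le C$. ∎

The probability $P_n-P_{n+1}$ of a given lifetime has the same form as (8). In this model, the quadratic and cubic terms in a fit of its logarithm can only describe a transient.

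Edges are harder to treat than tracks, because an edge can coil back beside itself. Nor does their shortness follow from that of whole stripes. Every $n\times n$ square has a bright horizontal crossing or a dark vertical crossing. For $n\le\sqrt N/2$, every image therefore has at least $cN/n$ pixels in connected stripes of size at least $n$. The exponential law has to come from branching.

**Theorem 2.** *Fix any frame, and let $\mathcal N_n$ be the number of its edges of length at least $n\ge1$.*

*(a) For every pixel $x$, the probability that $G$ contains a self-avoiding path of $n$ steps from $x$ carrying at most $cn$ defects is at most $Ce^{-cn}$.*

*(b) The expected counts satisfy*

$$Ne^{-Cn}\le\mathbb E\,\mathcal N_n\le CNe^{-cn}.\tag{12}$$

*The upper bound holds for all $n$, and the lower bound for $n\le\sqrt N/2$.*

*(c) Let $0<\varepsilon<1$. With probability at least $1-\varepsilon-1/N$, the single frame satisfies $\mathcal N_n\le C\varepsilon^{-1}Ne^{-cn}$ for all $n$, and $\mathcal N_n\ge Ne^{-Cn}$ for all $n\le c\ln N$.*

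*Proof of (a).* For $p\in B$, let $\pi p$ be the pixel of $G$ nearest in $d_B$, with ties broken in a fixed order. Every pixel on a shortest path from $p$ to $\pi p$ has the same projection as $p$. Put $D=r(2r+1)$. By (3),

$$d_G(\pi p,\pi q)\le D\quad\text{for adjacent }p,q\in B.\tag{13}$$

We may assume $n<N$. For a self-avoiding path $x_0=x,\dots,x_n$, let $w_t$ be the sum of $I^2$ over the pixels within distance $D+r$ of $x_t$. These boxes overlap a bounded number of times, and their union has between $n$ and $Cn$ pixels.

Apply (5) to each of the at most $8^n$ paths and to the whole frame. Outside an event of probability $2(8/27)^n$, the frame is quiet and every path has $\sum_tw_t\le Cn$.

Use the windows (9), with $K>2D+2$ to be chosen and constants again independent of $K$. Let $E$ be the event that the preceding bounds hold and some path in $G$ from $x$ carries at most $m/30$ defects. Select one such path by a fixed rule. Choose the $t_i$ as before, in $U=(K/2)^m$ ways satisfying (10), and call $y_i=x_{t_i}$ the *marks*.

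Call $i<m$ *clean* if $x_t$ has degree two for all $(2i-1)K\le t\le(2i+4)K$. A defect spoils at most three values of $i$, so at most $m/10$ are unclean.

We cut the stripe at each mark by lowering the pixels of

$$\mathcal C=\{p\in B:\ d_G(\pi p,y_i)\le D\text{ for some }i\}.$$

Set $h_p=-\lceil|I_p|+2b\rceil-1$ on $\mathcal C$, and $h_p=0$ elsewhere. The set $\mathcal C$ lies within distance $D+r$ of the marks. Thus $|\mathcal C|\le Cm$, and $|h|^2\le Cm$ by (10).

The label consists of the marks, $h$, and the set of clean indices. Each mark is within $3K$ of the preceding one, and the first is within $3K$ of $x$. Hence

$$L\le(CK^2)^m.$$

It remains to count the labels compatible with a given shifted frame. All originally bright values were at least $-2b$, and the lowered values are below $-2b$. Therefore $B'=B\setminus\mathcal C$ consists of the $N/2-|\mathcal C|$ highest pixels of the shifted frame. Although the median may have moved, there are at most $Cm$ possibilities for $B'$.

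We claim that, for clean $i$, the pair $(B',y_i)$ leaves at most $C$ possibilities for $y_{i+1}$. Define

$$\mathcal L=\{p\in B:\ \pi p=x_t\text{ for some }t_i+D<t<t_{i+1}-D\},$$

and call this $t$ the *index* of $p$. By cleanness, for $t_i\le t\le t_{i+1}$ the ball of radius $D$ about $x_t$ in $G$ is exactly $\{x_{t-D},\dots,x_{t+D}\}$. So $\mathcal L$ is disjoint from $\mathcal C$, however the rest of the path coils.

By (13), each bright neighbour of $\mathcal L$ belongs to $\mathcal L$ or to $\mathcal C$. Each pixel of $\mathcal L$ is joined within $\mathcal L$ to its projection in at most $r$ steps, and the projections form a path. Thus $\mathcal L$ is a connected component of $B'$.

Let $d$ be the path distance within $\mathcal L$. Put $z=x_{t_i+D+1}$ and $z'=x_{t_{i+1}-D-1}$. Let $p^*$ be the first pixel of $\mathcal L$, in the fixed order, that maximizes $d(z,\cdot)$.

Along a shortest path from $z$ to $z'$, the index passes from its minimum to its maximum in steps of at most $D$. Some pixel $q$ of that path therefore has index within $D$ of the index of $p^*$. This gives $d(q,p^*)\le2r+D$, and hence

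$$d(z,q)+d(q,z')=d(z,z')\le d(z,p^*)\le d(z,q)+2r+D.$$

It follows that $d(p^*,z')\le2(2r+D)$.

Now $z$ is within $D+1$ of $y_i$, the pair $(B',z)$ determines $p^*$, and $y_{i+1}$ is within $4r+3D+1$ of $p^*$. The claim follows.

To specify a compatible label, first choose $B'$ and the set of clean indices, in at most $Cm2^m$ ways. Then choose the marks in order. The first mark and each unclean step allow $CK^2$ choices, while each clean step allows $C$. Finally choose $h$, using (7). This gives $V\le C^mK^{2+m/5}$.

Substitution in (6) yields

$$\mathbb P(E)\le C^mK^{-m}K^{m/5}K^{2+m/5}=K^2\,(CK^{-3/5})^m .$$

Choose $K$ so that $CK^{-3/5}\le1/2$. Since $m\ge n/7K$ when $m\ge1$, this proves (a).

*Proof of (b).* An edge of length at least $n\ge2$ has in its interior a defect-free self-avoiding path of $n-2$ steps. Distinct edges have disjoint interiors, and $\mathcal N_1\le4N$. Summing (a) over $x$ gives the upper bound.

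For $n\le\sqrt N/2$, the cell contains $J\ge cN/n$ disjoint blocks of $3\times(n+2r+3)$ pixels. Colour the central segment of $n+2r+1$ pixels in a block bright and the rest of the block dark. By (3), the skeleton of this isolated segment is an edge of length at least $n$. Lemma 3 gives $\mathbb E\,\mathcal N_n\ge Je^{-Cn}$, which is the lower bound after enlarging $C$.

*Proof of (c).* By (b), $\mathbb E\sum_ne^{cn/2}\mathcal N_n\le CN$. Markov's inequality gives the upper bound.

For the lower bound, call a block *set* if its values exceed $2b$ on the central segment and are below $-2b$ elsewhere. In a quiet frame, each set block supplies an edge of length at least $n$. For $1\le m\le J/2$, let $E$ be the event that the frame is quiet and has fewer than $m$ set blocks.

On $E$, at least half the blocks have $Q\le2b^2N/J\le Cn$. Any $m$ of them can be made set by an integer shift supported on them, with $|h|^2\le Cnm$. Take these blocks and $h$ as the label. The shifted frame has fewer than $2m$ set blocks, and the chosen ones are among them. Hence we may take

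$$U=(J/2m)^m,\qquad L=(eJ/m)^me^{Cnm},\qquad V=4^me^{Cnm}.$$

Equation (6) gives $\mathbb P(E)\le[e^{Cn}(m/J)^{9/10}]^m$.

Choose $m=\lceil Ne^{-C_1n}\rceil$ with $C_1$ large. For $n\le(\ln N)/2C_1$, the bracket is at most $1/2$ and $m\ge\sqrt N$. Summing over these $n$, the total probability of failure is at most $27^{-N}+2^{-\sqrt N}\ln N\le1/N$. ∎

Two consequences hold with probability tending to one as the cell grows. First, (c) with $\varepsilon=1/N$ shows that the longest edge has length between $c\ln N$ and $C\ln N$. Edges longer than the diameter of the cell, which were noted in [1], therefore disappear at large aspect ratio. Second, summing (a) over $x$ and $n$ shows that every self-avoiding route of $n\ge C\ln N$ steps carries at least $cn$ defects. Counting defects along routes in the network thus measures long distances along the stripes, up to constant factors.

Earlier work on these networks and their defects has been experimental, numerical or phenomenological. Defect trajectories in convection were analysed in [9,10], and the homology of spiral defect chaos in [11]. Riecke and Madruga [12] measured arclengths of spiral arms and found an approximately exponential distribution of winding numbers. More recent studies treat lengths between defects in magnetic labyrinths [13] and reactions between junctions and terminals during coarsening [14]. We know of no previous derivation of (8) or (12) from equations of motion.

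The closest mathematical precedents are the pattern theorems of Kesten [15], Madras [16], and van der Hofstad and Kager [17]. From these we take the idea of comparing a configuration with its many local modifications. The theorem for random fields in [17] assumes finite energy, meaning a uniform lower bound on local conditional probabilities. No such bound is known for the images of (1). Lemma 2 needs only (4), and the reconstruction of the cuts compensates for the loss in the exponent $9/10$. The spectral argument for (8) follows the standard approach to quasi-stationary distributions, which Adams [18] applied to patterns in stochastic reaction–diffusion equations.

We have shown that in the fluctuating convection model (1), edge lengths obey exponential bounds from both sides and defect lifetimes approach a pure exponential. The rates stay bounded away from zero and infinity as the cell grows. Theorem 2 and the uniform bounds of Theorem 1 use the dynamics only through (4), so they hold for any random pattern with those two properties. It remains open whether the edge distribution has a single limiting decay rate, and whether the bounds persist in the chaotic state as the noise and the cutoff are removed.

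---

[1] K. Krishan, *Network structure of chaotic patterns*, arXiv:0705.1993 (2007).

[2] S. W. Morris, E. Bodenschatz, D. S. Cannell, and G. Ahlers, Phys. Rev. Lett. **71**, 2026 (1993).

[3] L. D. Landau and E. M. Lifshitz, *Fluid Mechanics* (Pergamon, 1959), Chap. XVII.

[4] M. Wu, G. Ahlers, and D. S. Cannell, Phys. Rev. Lett. **75**, 1743 (1995).

[5] G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions* (Cambridge University Press, 1992), Chaps. 7, 9 and 10.

[6] L. Lam, S.-W. Lee, and C. Y. Suen, IEEE Trans. Pattern Anal. Mach. Intell. **14**, 869 (1992).

[7] F.-Y. Wang, Ann. Probab. **42**, 994 (2014), arXiv:1203.4023.

[8] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Chap. V, §§5–6.

[9] K. E. Daniels and E. Bodenschatz, Phys. Rev. Lett. **88**, 034501 (2002).

[10] C. Huepe, H. Riecke, K. E. Daniels, and E. Bodenschatz, Chaos **14**, 864 (2004).

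[11] K. Krishan, M. Gameiro, K. Mischaikow, and M. F. Schatz, arXiv:0904.3969.

[12] H. Riecke and S. Madruga, Chaos **16**, 013125 (2006).

[13] V. Y. Okubo, K. Shimizu, B. S. Shivaram, G.-W. Chern, and H. Y. Kim, arXiv:2509.11485.

[14] S. Ghosh, V. Y. Okubo, K. Shimizu, B. S. Shivaram, H. Y. Kim, and G.-W. Chern, arXiv:2601.16006.

[15] H. Kesten, J. Math. Phys. **4**, 960 (1963).

[16] N. Madras, Ann. Comb. **3**, 357 (1999), arXiv:math/9902161.

[17] R. van der Hofstad and W. Kager, J. Stat. Phys. **130**, 503 (2008), arXiv:0705.4534.

[18] Z. P. Adams, arXiv:2203.16113.
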